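# Components of an intersection of three real quadrics: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev, Itenberg, and Kharlamov compared the maximal number of components of a regular intersection of three real quadrics in $\mathbb P^N$ with the maximal number of ovals of submaximal depth of a plane curve of degree $N+1$, and deduced quadratic bounds for the former. We give a shorter proof of both results. A single interpolation identity on a real line shows that the relevant theta characteristic has no sections and computes the signature of the associated quadrics. The components are then counted by one inequality on a tree.

## 1. Introduction

### 1.1. The problem and the principal results

The real part of a regular intersection of two quadrics in $\mathbb P^N$, $N\ge3$, has at most two components. For three quadrics, no bound independent of $N$ exists. Let $B^0_2(N)$ be the largest number of connected components of the real part of a regular complete intersection of three real quadrics in $\mathbb P^N$. We reprove the following theorem of Degtyarev, Itenberg, and Kharlamov [DIK].

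**Theorem 1.1.** *Let $N\ge4$ and $k=[N/2]+1$. Then*
$$\tfrac14(N-1)(N+5)-2<B^0_2(N)\le\tfrac32k(k-1)+2.$$

It follows from a comparison with plane curves, also due to [DIK], which we reprove as well.

**Definition 1.2.** The *depth* of an oval of a nonsingular real plane curve of degree $d$ is one plus the number of ovals surrounding it. Ovals of depth $[d/2]-1$ are called *deep*. The *Hilbert number* $\operatorname{Hilb}(d)$ is the largest number of deep ovals of such a curve.

**Theorem 1.3.** *If $N\ge4$, then $\operatorname{Hilb}(N+1)\le B^0_2(N)\le\operatorname{Hilb}(N+1)+1$.*

The proof in [DIK] turns a curve into a net of quadrics by Dixon's construction [Di], which needs a real theta characteristic without sections. This is obtained by perturbing the curve, and the argument rests on the classification of the components of the space of plane curves with a theta characteristic. The Spin-orientation is then compared with the index function. Finally, Agrachev's spectral sequence [Ag] is analysed case by case, according to the maximal index and the shape of the nests.

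Later work treats the differentials of this sequence [AL], the total Betti number [L], maximal intersections [K1], [K2], and empty ones [BD]. We know of no other proof of the two theorems.

We keep Dixon's matrix and Agrachev's spectral sequence, and replace the rest by three observations.

- A line through two deep ovals meets the curve only at real points. Lagrange interpolation on this line gives $h^0(\theta)\le1$ for a theta characteristic $\theta$ with suitable signs. An even one therefore has no sections, and neither a perturbation nor a moduli space is needed. The same identity gives the signature of Dixon's matrix.
- The terms of the spectral sequence that matter count edges of one rooted tree. This removes the analysis of nests.
- Four forms of signature $(1,d-1)$ cannot sum to zero if $d\ge5$. This reduces odd degrees to even ones, with no surgery on curves.

Beyond textbook material we quote two results, both also used in [DIK]: the parity theorem for theta characteristics (Theorem 2.1) and Arnold's inequalities (Theorem 4.2). No statement of [DIK] is assumed.

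Several ideas are borrowed. The torus in Lemma 2.2 comes from Vinnikov [V], and the use of divisibility to extract a square root with prescribed signs follows Hanselka [Ha]. The conclusion of that lemma is known, see [DIK] and cf. [Ku]. Reading a signature from signs along a real line goes back to Hermite, and it underlies the treatment of definite matrices in [PV] and [Ha]. Inequality (3.1) appears in [DIK] and [BD]. The main step that we have not seen elsewhere is Lemma 3.6.

### 1.2. Conventions

Throughout, $d=N+1\ge5$ and $D=[d/2]$. Cohomology and Betti numbers $b_i$ are taken with $\mathbb Z_2$ coefficients. Line bundles are identified with divisor classes, and a bar denotes complex conjugation.

For a nonsingular real plane curve $C=\{f=0\}$, we write $\tilde C$ for the preimage of $C_{\mathbb R}$ in the unit sphere $S^2\subset\mathbb R^3$. The *ovals* of $\tilde C$ and their *interiors* are the lifts of those of $C_{\mathbb R}$. Local sections of $\mathcal O_C(j)$ are viewed as homogeneous functions of degree $j$. For $j<d$, every global section is the restriction of a unique form of degree $j$, with which we identify it.

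### 1.3. Content of the paper

In §2 we construct an even theta characteristic with prescribed signs. In §3 we study the index function of a net and realize every curve with at least two deep ovals as a spectral curve. Both theorems are proved in §4, and §5 contains two remarks.

## 2. Theta characteristics

### 2.1. Parity (see [At], [Mu])

Let $C$ be a compact Riemann surface of genus $g$. Its Jacobian is $J=H_1(C;\mathbb R)/H_1(C;\mathbb Z)$, with $2$-torsion subgroup $J_2=H_1(C;\mathbb Z_2)$. A *theta characteristic* is a class $\theta$ with $2\theta=K_C$. It is *even* if $h^0(\theta)$ is even.

**Theorem 2.1.** *For a theta characteristic $\theta$, the function $\eta\mapsto h^0(\theta+\eta)+h^0(\theta)\bmod 2$ is a quadratic form on $J_2$. Its polar form is the intersection form, and its Arf invariant is $h^0(\theta)\bmod2$.* ∎

A quadratic form vanishing on a Lagrangian subspace has Arf invariant $0$. Hence, *for every Lagrangian subspace $\Lambda\subset J_2$, the set $\theta+\Lambda$ contains an even theta characteristic.*

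### 2.2. Prescribed signs (cf. [V], [Ha])

Let $C$ be a nonsingular real plane curve of degree $d$ with $C_{\mathbb R}\ne\varnothing$. A *sign function* is a locally constant map $\sigma\colon\tilde C\to\{\pm1\}$ with $\sigma(-x)=(-1)^{d-1}\sigma(x)$. We extend it to be constant on rays.

A *$\sigma$-characteristic* is a real line bundle $\theta$ with a real isomorphism $\theta^2\cong\mathcal O_C(d-3)=K_C$ such that $\sigma s^2\ge0$ on $\tilde C$ for every real local section $s$ of $\theta$. The same inequality then holds for real local sections of $\theta(1)$.

**Lemma 2.2.** *Every sign function $\sigma$ admits an even $\sigma$-characteristic.*

*Proof.* By the Weierstrass theorem, some real polynomial has sign $\sigma$ on $\tilde C$. After symmetrization, all its terms have degree $\equiv d-1\bmod 2$. Multiplying them by powers of $x_0^2+x_1^2+x_2^2$, we get a real homogeneous rational function $\rho$ of degree $d-3$ with sign $\sigma$. This is a meromorphic section of $K_C$ without real zeros or poles, so
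$$\operatorname{div}\rho=\Delta+\bar\Delta,\qquad\deg\Delta=g-1.$$

The subtorus $A=\{M-\bar M\mid M\in J\}$ is the image of the $(-1)$-eigenspace of conjugation on $H_1(C;\mathbb R)$. Conjugation changes the sign of the intersection form, so both eigenspaces are isotropic, hence Lagrangian. Thus $A$ is divisible and $\Lambda=A\cap J_2$ is Lagrangian.

Subtracting from $\Delta$ a multiple of a real point, we see that $\bar\Delta-\Delta\in A$. Write $\bar\Delta-\Delta=2\alpha$ with $\alpha\in A$. Then $\Delta+\alpha$ is a theta characteristic, and by §2.1 there is an even one in $\Delta+\alpha+\Lambda\subset\Delta+A$. Represent it by a divisor $\Delta'=\Delta+M-\bar M$, so that $\Delta'+\bar\Delta'=\operatorname{div}\rho$.

Since $2\Delta'\sim K_C\sim\Delta'+\bar\Delta'$, the class of $\Delta'$ is invariant under conjugation. As $C_{\mathbb R}\neq\varnothing$, it contains a real divisor $G=\Delta'+\operatorname{div}h$ (see [GH]). Then $2G=G+\bar G=\operatorname{div}(\rho h\bar h)$. Take $\theta=\mathcal O_C(G)$, with the isomorphism $\theta^2\cong K_C$ given by multiplication by $\rho h\bar h$. The latter has sign $\sigma$ at all but finitely many real points, and continuity gives $\sigma s^2\ge0$ everywhere. ∎

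## 3. Nets of quadrics

### 3.1. Deep ovals

Hilbert's construction (Proposition 4.5, which needs only part (2) of the next lemma) shows that $\operatorname{Hilb}(d)\ge5$.

**Lemma 3.1.** *Let $C$ be a nonsingular real plane curve of degree $d$.*

1. *At most $\operatorname{Hilb}(d)$ ovals of $C$ have depth $\ge D-1$.*
2. *If $C$ has at least two deep ovals, they are all surrounded by the same $D-2$ ovals, called the nest. Every oval not in the nest is empty.*

*Proof.* By Bézout's theorem, a line meets the interiors of at most $D$ ovals. So if there is an oval of depth $D$, it and the ovals around it are the only ones, and just two ovals have depth $\ge D-1$. This proves (1).

A line through two deep ovals shows that they are surrounded by the same $D-2$ ovals. Suppose that an oval $\mathfrak o'$ not in the nest surrounds an oval $\mathfrak o''$. Then $\mathfrak o''$ is neither deep nor in the nest. A line through $\mathfrak o''$ and a deep oval other than $\mathfrak o'$ meets the interiors of $D+1$ ovals, which is impossible. ∎

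### 3.2. The spectral curve and the index function (cf. [Ag], [DIK])

A *net* is a linear map $x\mapsto Q_x$ from $\mathbb R^3$ to the real symmetric $d\times d$ matrices. Put $q_x(u)=u^TQ_xu$, and let $V\subset\mathbb P^N$ be the common zero set of the forms $q_x$. It is *regular* if $Q_xu\ne0$ for all $u\in V$ and $x\in\mathbb C^3\smallsetminus0$. The *spectral curve* is $C=\{\det Q_x=0\}$.

**Lemma 3.2.** *Nets with nonsingular spectral curve are dense. For such a net, $V$ is regular and $Q_x$ has corank one at each $x\in C$.*

*Proof.* The hypersurface $\{\det=0\}$ is nonsingular away from the symmetric matrices of corank $\ge2$, which have codimension $3$. Density follows from Bertini's theorem.

Next, $\partial_y\det Q_x=\operatorname{tr}(Q_y\operatorname{adj}Q_x)$. This vanishes for all $y$ if $Q_x$ has corank $\ge2$. It also does so if $Q_xu=0$ with $u\in V$, since $\operatorname{adj}Q_x$ is then a multiple of $uu^T$. ∎

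Assume $C$ nonsingular. For $x\in S^2$, let $\nu(x)$ be the number of *nonnegative* eigenvalues of $Q_x$, and put
$$A_j=\{x\in S^2\mid\nu(x)>j\}.$$
The function $\nu$ is constant on each *region*, that is, on each component of $S^2\smallsetminus\tilde C$. Off $\tilde C$ it satisfies $\nu(x)+\nu(-x)=d$. Across $\tilde C$ it changes by $1$, because one eigenvalue vanishes and the determinant changes sign. On $\tilde C$ it takes the larger of the two adjacent values.

For even $d$, one region lies outside all ovals. It is antipodally invariant, so $\nu=D$ there. For odd $d$, there are two such regions. They are adjacent and antipodal, so $\nu=D$ on one and $\nu=D+1$ on the other. In either case, let $T$ be the outer region with $\nu=\lceil d/2\rceil\ge3$. Crossing the ovals one at a time, we get
$$\nu\ge D-r\quad\text{on a region lying inside exactly $r$ ovals.}\tag{3.1}$$

**Lemma 3.3.** *Let $\beta$ be the number of ovals of $\tilde C$ with $\nu=2$ immediately outside. Then*
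$$b_0(S^2\smallsetminus A_1)+b_0(A_2)-1\le\beta\le\operatorname{Hilb}(d).$$

*Proof.* The regions and the circles of $\tilde C$ are the vertices and edges of a tree, which we root at $T$. Each component of $S^2\smallsetminus A_1$, and each component of $A_2$ not containing $T$, is a subtree missing the root. The path from the root enters it through a circle at which $\nu$ passes from $2$ to $1$, respectively from $2$ to $3$. This circle does not bound $T$, so it is an oval, entered from outside. Distinct components give distinct ovals, which proves the first inequality.

By (3.1), an oval counted by $\beta$ has depth $\ge D-1$. Its antipode is not counted, since $d-2\neq2$. Now apply Lemma 3.1(1). ∎

### 3.3. A totally real line

The rest of §3 is devoted to the following statement.

**Theorem 3.4.** *Let $C=\{f=0\}$ be a nonsingular real curve of degree $d\ge5$ with $m\ge2$ deep ovals. Then $C$ is the spectral curve of a real net such that each deep oval has a lift with $\nu=1$ in its interior.*

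The nest, together with the one-sided component if $d$ is odd, lifts to $d-4$ concentric circles, the *parallels*. They cut $S^2$ into annuli and two antipodal discs $B$ and $-B$. The deep ovals lift to $\mathfrak o_1,\dots,\mathfrak o_m\subset B$ and their antipodes. Coorient $\tilde C$ as follows:

- the parallels, from $B$ towards $-B$;
- each $\mathfrak o_i$ outwards, and each $-\mathfrak o_i$ inwards;
- the two lifts of any other oval, one outwards and the other inwards.

The antipodal map reverses this coorientation. Hence it is given by the field $\sigma\nabla f$ for a sign function $\sigma$.

**Lemma 3.5.** *For each point $e$ inside some $\mathfrak o_i$, there is $a\in\mathbb R^3$ such that $f(a+te)$ has $d$ distinct real roots $t_j$. The points $z_j=a+t_je$ can be numbered so that $\sigma(z_j)\,\partial_ef(z_j)$ is positive for $j=1$ and negative for $j\ge2$.*

*Proof.* Take $a$ inside $\mathfrak o_l$ with $l\ne i$. The line $a+te$ projects to a half of a great circle, running from $-e$ through $a$ to $e$. It must leave $-\mathfrak o_i$, cross the $d-4$ parallels, enter and leave $\mathfrak o_l$, and enter $\mathfrak o_i$. This makes $d$ crossings, so they are transversal and there are no others. Only the exit from $\mathfrak o_l$ agrees with the coorientation. ∎

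Let $\theta$ be a $\sigma$-characteristic and $s\in H^0(\theta(1))$. Then $s^2$ is a form of degree $d-1$. The residue theorem for $s^2(a+te)\,dt/f(a+te)$, or Lagrange interpolation, gives
$$\frac{s^2(e)}{f(e)}=\sum_{j=1}^d\frac{s^2(z_j)}{\partial_ef(z_j)}.\tag{3.2}$$
For real $s$, the first term of the sum is $\ge0$ and all the others are $\le0$.

**Lemma 3.6.** *For this $\sigma$, every $\sigma$-characteristic has $h^0(\theta)\le1$.*

*Proof.* Fix a line $\{\ell=0\}$ as in Lemma 3.5. It suffices to show that the space $W$ of real sections of $\theta$ vanishing at $z_1$ is zero.

Let $s\in W$, and let $\mu$ be a real linear form with $\mu(e)=0$ and $\mu(a)=1$. Apply (3.2) to $\mu s$. The left side and the first term vanish, and the other terms are $\le0$. Hence $s$ vanishes at every $z_j$, and $s/\ell$ is a regular section of $\theta(-1)$.

Let $\ell'$ be a real linear form vanishing at $z_1$ and not proportional to $\ell$. Then $(\ell'/\ell)s\in W$. So the finite-dimensional space $W$ is stable under multiplication by a nonconstant rational function, which forces $W=0$. ∎

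### 3.4. Proof of Theorem 3.4 (cf. [Di], [PV])

By Lemmas 2.2 and 3.6, there is a $\sigma$-characteristic with $h^0(\theta)=0$. By Serre duality, $h^1(\theta)=0$ as well. Therefore, for each line as in Lemma 3.5, evaluation is an isomorphism
$$H^0(\theta(1))\to\bigoplus_{j=1}^d\theta(1)|_{z_j}.$$

Choose a real basis $s_1,\dots,s_d$ of $H^0(\theta(1))$. Let $P=(s_is_j)$, a symmetric matrix of real forms of degree $d-1$. Substitute $s=\sum y_is_i$ in (3.2). The left side becomes $y^TP(e)y/f(e)$. The right side becomes a combination of the squares of $d$ independent linear forms in $y$, with one positive and $d-1$ negative coefficients. Thus
$$P(e)/f(e)\ \text{ has signature }(1,d-1)\ \text{ for every $e$ inside every }\mathfrak o_i.\tag{3.3}$$

On $C$ the matrix $P$ has rank $\le1$. By the Smith normal form over the local ring of the plane along $C$, its $r\times r$ minors are divisible by $f^{r-1}$. Comparing degrees, we get $\det P=cf^{d-1}$ for a real constant $c$, and $c\ne0$ by (3.3). The symmetric matrix
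$$Q=fP^{-1}=\frac{\operatorname{adj}P}{cf^{d-2}}$$
has polynomial entries of degree $(d-1)^2-d(d-2)=1$, and $\det Q=f/c$. By (3.3), $\nu=1$ inside each $\mathfrak o_i$. ∎

## 4. The real zero locus

### 4.1. Two projections (cf. [Ag], [AL])

Consider a net with nonsingular spectral curve, and the compact set
$$Z=\{(x,u)\in S^2\times\mathbb P^N_{\mathbb R}\mid q_x(u)\ge0\}.$$

**Proposition 4.1.**

1. *There is a spectral sequence $E_2^{pq}=H^p(A_q)\Rightarrow H^{p+q}(Z)$, in which the classes $1\in H^0(A_q)$ survive.*
2. *One has $b_0(V_{\mathbb R})=b_2(Z)-1+\delta$ with $\delta\in\{0,1\}$, and $\delta=0$ if $\nu\ge4$ somewhere.*

*Proof.* We use the Leray sequences of the two projections of $Z$. Both are proper, so the stalks of the direct images are the cohomology groups of the fibres.

The fibre over $x\in S^2$ retracts onto a projective subspace of dimension $\nu(x)-1$: diagonalize $q_x$ and shrink the negative coordinates. So the constant sheaf $H^q(\mathbb P^N_{\mathbb R})$ maps onto the $q$-th direct image, and the stalks of the latter are $\mathbb Z_2$ on the closed set $A_q$ and zero elsewhere. This direct image is thus the constant sheaf on $A_q$. Its unit section comes from $H^q(\mathbb P^N_{\mathbb R})$, so it survives. This proves (1).

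The fibre over $u\in\mathbb P^N_{\mathbb R}$ is $S^2$ if $u\in V_{\mathbb R}$, and a closed hemisphere otherwise. In the same way, the only nonzero direct images are the constant sheaves on $\mathbb P^N_{\mathbb R}$ in degree $0$ and on $V_{\mathbb R}$ in degree $2$. We obtain an exact sequence
$$0\to H^2(\mathbb P^N_{\mathbb R})\to H^2(Z)\to H^0(V_{\mathbb R})\to H^3(\mathbb P^N_{\mathbb R})\to H^3(Z).$$
Let $\delta$ be the dimension of the kernel of the last map. If $\nu(x)\ge4$, then $Z$ contains $\{x\}\times\mathbb P^3_{\mathbb R}$ for some projective $3$-plane, and that map is injective. ∎

### 4.2. Proof of Theorem 1.3

*The upper bound.* If $N=4$, then $V$ is a curve of genus $5$. By Harnack's inequality, $b_0(V_{\mathbb R})\le6\le\operatorname{Hilb}(5)+1$.

Let $N\ge5$. A small perturbation of the net does not change the topology of a regular intersection, so we may assume $C$ nonsingular. We have $b_2(A_0)\le1$, and $b_1(A_1)\le b_0(S^2\smallsetminus A_1)$ by Alexander duality. Proposition 4.1 and Lemma 3.3 give
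$$b_0(V_{\mathbb R})\le b_1(A_1)+b_0(A_2)+\delta\le\beta+1+\delta.\tag{4.1}$$
If $\beta=0$, this is at most $2$. If $\beta>0$, then $\nu$ takes the value $2$ on some region and $d-2\ge4$ on its antipode, so $\delta=0$. In both cases $b_0(V_{\mathbb R})\le\operatorname{Hilb}(d)+1$.

*The lower bound.* Apply Theorem 3.4 to a curve with $m=\operatorname{Hilb}(d)$ deep ovals. The intersection $V$ is regular by Lemma 3.2.

Inside the lifts of the deep ovals, $\nu$ equals $1$ or $d-1$. Elsewhere $\nu\ge2$, by (3.1) and Lemma 3.1(2). So $A_0=S^2$, the set $A_1$ is a sphere with $m$ holes, and $A_2\supset T$ is nonempty.

The group $E_2^{2,0}=\mathbb Z_2$ survives, because $E_2^{0,1}=H^0(A_1)$ is generated by $1$. The group $E_2^{1,1}=\mathbb Z_2^{m-1}$ survives for reasons of degree, and so does $1\in E_2^{0,2}$ by Proposition 4.1(1). Hence $b_2(Z)\ge m+1$, and $b_0(V_{\mathbb R})\ge m$. ∎

### 4.3. Proof of Theorem 1.1

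It remains to estimate $\operatorname{Hilb}(d)$. For even degree, and for the lower bound, we use the same classical results as [DIK].

**Theorem 4.2** (Arnold [Ar]). *For a nonsingular real curve of degree $2k$, let $p$ and $n$ be the numbers of ovals of odd and even depth, respectively. Let $p^-$ and $n^-$ count those among them that immediately surround at least two ovals. Then*
$$p-n^-\le\tfrac32k(k-1)+1,\qquad n-p^-\le\tfrac32k(k-1).\qquad ∎$$

**Corollary 4.3.** *For $k\ge3$, one has $\operatorname{Hilb}(2k)\le\frac32k(k-1)+1$.*

*Proof.* Let there be $m\ge2$ deep ovals. By Lemma 3.1(2), only the $k-2$ ovals of the nest can contribute to $p^-$ or $n^-$. If $k$ is even, half of them have odd depth, and $p-n^-\ge m$. If $k$ is odd, $(k-1)/2$ of them have odd depth and $(k-3)/2$ have even depth, and $n-p^-\ge m-1$. ∎

**Lemma 4.4.** *For $d\ge5$, one has $\operatorname{Hilb}(d)\le\operatorname{Hilb}(d+1)$.*

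*Proof.* Take the net of Theorem 3.4 with $m=\operatorname{Hilb}(d)$. Choose a point $e_i$ inside each $\mathfrak o_i$, and a loop $\gamma_i$ running around $\mathfrak o_i$ just outside it. Then $q_{e_i}$ is negative definite on a hyperplane, and $q_x$ has two positive eigenvalues for $x\in\gamma_i$.

Any four hyperplanes of $\mathbb R^d$ share a nonzero vector, so no positive combination of at most four forms $q_{e_i}$ is zero. By Carathéodory's theorem, $0$ is not in the convex hull of the $e_i$. Hence some linear form $\lambda$ is negative at all the $e_i$.

The net $Q_x\oplus\lambda(x)$ of size $d+1$ is still negative definite on a hyperplane at each $e_i$, and it has at least two positive eigenvalues along each $\gamma_i$. Both properties persist under a small perturbation making the spectral curve nonsingular. The loops $\gamma_i$ then separate the $e_i$ into distinct components of $S^2\smallsetminus A_1$. Lemma 3.3 gives $m\le\operatorname{Hilb}(d+1)$. ∎

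**Proposition 4.5** (Hilbert [Hi]). *For $d\ge5$, one has $\operatorname{Hilb}(d)\ge\frac14(d^2+2d-15)$.*

*Proof.* We recall the construction in order to count the deep ovals. Fix a circle $E=\{\kappa=0\}$ in the affine plane. Suppose that a curve $\{f=0\}$ of degree $d$ has an oval crossing $E$ at $2d$ points, in the same cyclic order on both. By Bézout's theorem, no other component meets $E$.

Choose a lens outside $E$, bounded by an arc of the oval and an arc of $E$. Let $\phi$ be a product of $d+2$ linear forms having $2d+4$ simple zeros on the latter arc. Then $\phi$ has the same sign at all nodes of $\{f\kappa=0\}$. For small $\varepsilon$ of suitable sign, the nonsingular curve $\{f\kappa+\varepsilon\phi=0\}$ has a separate oval for each lens on which $f\kappa$ has the same sign as on the chosen one.

The new curve meets $E$ exactly at the zeros of $\phi$. So the chosen lens becomes a *comb*: an oval lying outside $E$ except for $d+2$ teeth, which are separated by $d+1$ gaps.

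Start from a conic, or from a cubic, obtained by perturbing $E$, or the union of $E$ and the line at infinity. Make its oval oscillate about $E$ with $4$, respectively $6$, crossings. One step gives a quartic with $4$ deep ovals, or a quintic with $6$. Of these, $a_4=2$, respectively $a_5=3$, lie inside $E$, and one of the others is a comb.

Now suppose that a curve of degree $d$ has a deep comb and $a_d$ deep ovals inside $E$. Perform the step with a gap as the chosen lens. The $d$ teeth and $d-1$ gaps become ovals. The remaining arcs form one oval, of the same depth as the old comb, which surrounds them and the $a_d$ old ovals. All the surrounded ovals just listed are therefore deep in degree $d+2$, and one of them is a comb.

Thus $a_{d+2}=a_d+d$, and there are at least $a_{d+2}+d-1$ deep ovals. This gives $a_d=\frac14(d^2-2d)$ for even $d$ and $a_d=\frac14(d^2-2d-3)$ for odd $d$. In all cases $\operatorname{Hilb}(d)\ge a_d+d-3$, as required. ∎

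*Proof of Theorem 1.1.* Here $d=N+1$ is $2k-1$ or $2k$, and $\frac14(N-1)(N+5)-2=\frac14(d^2+2d-16)$. By Proposition 4.5, Theorem 1.3, Lemma 4.4, and Corollary 4.3,
$$\tfrac14(d^2+2d-16)<\operatorname{Hilb}(d)\le B^0_2(N)\le\operatorname{Hilb}(2k)+1\le\tfrac32k(k-1)+2.\qquad ∎$$

## 5. Concluding remarks

### 5.1. Maximal curves

If $C_{\mathbb R}$ has $g+1$ components, as it does for Hilbert's curves, Theorem 2.1 and Lemma 3.6 can be bypassed. Choose a point $p_i$ on each component, $0\le i\le g$, and put $R=p_1+\dots+p_g-p_0$. With $\rho$ and $\Delta$ as in Lemma 2.2, divisibility of $J$ gives $\Delta-R=2\Gamma+\operatorname{div}h$. The real divisor $G=R+\Gamma+\bar\Gamma$ satisfies $2G=\operatorname{div}(\rho/h\bar h)$, so it defines a $\sigma$-characteristic.

A nonzero real section would vanish on each of the $g+1$ components, whereas $\deg G=g-1$. Hence $h^0(G)=0$. The lower bound in Theorem 1.1 therefore does not depend on the parity theorem.

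### 5.2. The extra component

Suppose that a net with nonsingular spectral curve contains a form of signature $(1,N)$. Then $\delta=0$ and $b_1(A_1)=b_0(S^2\smallsetminus A_1)-1$, so the first inequality in (4.1) and Lemma 3.3 give $b_0(V_{\mathbb R})\le\operatorname{Hilb}(N+1)$. The upper value in Theorem 1.3 can thus be reached only by nets containing no such form. Both values occur, for $N=4$ and $N=5$ respectively [DIK]. We do not decide between them for general $N$.
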